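# Convergence of Karoubi periodicity without inverting 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify Karoubi's enlarged hermitian K-theory of a ring $A$ with the K-theory of $\pm(1+e)$-hermitian forms over $A[e]/(e^2)$. This gives a corrected form of his periodicity theorem. We then prove that the periodicity tower converges 2-adically for every finitely generated commutative ring with involution, and for integral group rings of torsion-free hyperbolic groups. No regularity is assumed, and 2 need not be invertible. For the same rings, quadratic L-theory is 2-adically the Tate construction of the fibre of the cyclotomic trace.

## 1. Introduction

Let $A$ be a unital ring with anti-involution and let $\varepsilon=\pm1$. Karoubi [K] introduced the enlarged hermitian K-theory spectrum ${}_\varepsilon KQ^{\mathrm{el}}(A)$ to obtain periodicity with no hypothesis on 2. His main theorem [K, 5.2] asserts an equivalence ${}_\varepsilon V\simeq\Omega\,{}_{-\varepsilon}U$. Here $V$ is the fibre of the forgetful map to K-theory, and $U$ is the fibre of the hyperbolic map.

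The composites $\Omega^2{}_{-\varepsilon}KQ^{\mathrm{el}}\to\Omega\,{}_{-\varepsilon}U\simeq{}_\varepsilon V\to{}_\varepsilon KQ^{\mathrm{el}}$ then form a tower
$$\cdots\to\Omega^4{}_\varepsilon KQ^{\mathrm{el}}(A)\to\Omega^2{}_{-\varepsilon}KQ^{\mathrm{el}}(A)\to{}_\varepsilon KQ^{\mathrm{el}}(A).\tag{1}$$
Periodicity says that the layers of this tower are built from algebraic K-theory. It says nothing about the inverse limit. The stronger statement that the limit vanishes 2-adically expresses hermitian K-theory entirely in terms of K-theory with its involution. This is Thomason's homotopy limit problem; see Kobal [Ko].

### Previous results

* **Periodicity.** With 2 invertible, it is due to Karoubi [K80] and was extended by Schlichting [Sch]. Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle proved a version for all Poincaré categories [II], including a non-connective one [IV]. Together with [HS], this treats quadratic, even and symmetric forms over every ring. The type of form then changes along with the sign.
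* **Convergence.** Hu–Kriz–Ormsby [HKO] and Berrick–Karoubi–Schlichting–Østvær [BKSØ] proved it with 2 invertible, for finite-dimensional noetherian commutative rings with trivial involution and bounded $\mathrm{vcd}_2$. Without $1/2$, it holds for symmetric forms over Dedekind rings whose fraction field is a number field [III]. That proof uses dévissage, which is unavailable for singular rings and for quadratic forms.
* **Traces.** Weiss, Williams and Rognes asked when quadratic L-theory is 2-adically the Tate construction of the fibre of $K\to TC$; see the introduction of [DMP]. Harpaz–Nikolaus–Shah have announced the analogue with geometric fixed points in place of the Tate construction; see [QS]. We do not use that result.

### Results

Put
$$\tilde A=A[e]/(e^2),\qquad \bar e=-e,\qquad \tilde\varepsilon=\varepsilon(1+e).$$
The ring $\tilde A$ always carries the duality of $\tilde\varepsilon$-hermitian forms, and $A$ that of $\varepsilon$-hermitian forms. These dualities give $C_2$-actions on connective K-theory $K$, on non-connective K-theory $\mathbb K$, and on 2-completed topological cyclic homology $TC$. They also act on
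$$J=\operatorname{fib}(K^\wedge_2\to TC).$$
We write $L^q$ and $\mathbb L^q$ for quadratic L-theory with decorations $p$ and $\langle-\infty\rangle$.

**Theorem A.** *Let $A$ be any ring with involution.*

1. *${}_\varepsilon KQ^{\mathrm{el}}(A)$ is the non-connective Grothendieck–Witt spectrum of $\tilde\varepsilon$-hermitian forms over $\tilde A$. There is a fibre sequence*
$$\mathbb K(\tilde A)_{hC_2}\to{}_\varepsilon KQ^{\mathrm{el}}(A)\to\mathbb L^q(A,\varepsilon).$$
2. *If $U$ and $V$ are formed using $\mathbb K(\tilde A)$, then ${}_\varepsilon V\simeq\Omega\,{}_{-\varepsilon}U$ naturally.*
3. *The limit of (1) is $F(A):=\operatorname{fib}\big({}_\varepsilon KQ^{\mathrm{el}}(A)\to\mathbb K(\tilde A)^{hC_2}\big)$.*

In [K, 5.1], $U$ and $V$ are formed using $\mathbb K(A)$. With that definition the statement is false (Example 3.2), so the change in part 2 is needed.

Theorem A follows from an elementary identification and known machinery. The main new results are the next two.

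**Theorem B.** *For every ring with involution, $TC(\tilde A)^{tC_2}=0$. Consequently $K(\tilde A)^{tC_2}\simeq J(A)^{tC_2}$, and there is a natural fibre sequence*
$$F(A)\to L^q(A,\varepsilon)\xrightarrow{\ \Theta\ }J(A)^{tC_2}.$$

Call a commutative ring *admissible* if it is noetherian of finite Krull dimension and, for some $d\geq 0$, all its residue fields $k$ satisfy
$$\mathrm{vcd}_2(k)\le d\ \text{ if }\operatorname{char}k\ne2,\qquad [k:k^2]\le2^d\ \text{ if }\operatorname{char}k=2.$$
Here $\mathrm{vcd}_2(k)=\mathrm{cd}_2(k(\sqrt{-1}))$. This class contains $\mathbb Z$. It is closed under passing to algebras of finite type, localisations and henselisations.

**Theorem C.** *Suppose that one of the following holds.*

1. *$A$ is commutative and module-finite over an admissible subring $R$ fixed pointwise by the involution. For example, $A$ may be any finitely generated commutative ring with any involution.*
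2. *$A=\mathbb Z\pi$ with $\bar g=g^{-1}$, where $B\pi$ is finite, no $g\neq1$ is conjugate to $g^{-1}$, and the assembly maps for $K(\mathbb Z\pi)$ and $L^q(\mathbb Z\pi)$ are equivalences. For example, $\pi$ may be any torsion-free hyperbolic group.*

*Then the limit of (1) vanishes mod 2, and the maps*
$${}_\varepsilon KQ^{\mathrm{el}}(A)\to\mathbb K(\tilde A)^{hC_2},\qquad \Theta\colon L^q(A,\varepsilon)\to J(A)^{tC_2}$$
*are 2-adic equivalences. In case 1, if no residue field of $R$ is formally real, they are equivalences before completion.*

The statement about $\Theta$ answers the question of Weiss, Williams and Rognes for these rings.

Some finiteness hypothesis is necessary, already for fields of characteristic $\ne2$ [BKSØ, Remark 2.3]. The enlargement is also necessary. In §7 we show that for $\mathbb F_2[x]/(x^2)$ the homotopy limit statement fails in every positive degree for quadratic, even and symmetric forms.

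## 2. Tools

All group actions are Borel actions. Let $R$ be a ring with involution and $\lambda$ a central element with $\lambda\bar\lambda=1$. We write $D^p(R,\lambda)$ for the category of perfect complexes with the $\lambda$-quadratic Poincaré structure.

### Hermitian K-theory

**(H1)** [II, IV] For a Poincaré category $\mathcal C$, with shifts $\mathcal C^{[n]}$, there are fibre sequences
$$\mathbb{GW}(\mathcal C^{[-1]})\xrightarrow{\rm fgt}\mathbb K(\mathcal C)\xrightarrow{\rm hyp}\mathbb{GW}(\mathcal C),\qquad \mathbb K(\mathcal C)_{hC_2}\to\mathbb{GW}(\mathcal C)\to\mathbb L(\mathcal C).$$
The first is induced by $\mathcal C^{[-1]}\to\operatorname{Met}(\mathcal C)\to\mathcal C$. One has $D^p(R,\lambda)^{[2]}\simeq D^p(R,-\lambda)$, and
$$\mathcal F:=\operatorname{fib}(\mathbb{GW}\to\mathbb K^{hC_2})\simeq\operatorname{fib}(\mathbb L\to\mathbb K^{tC_2})\simeq\operatorname{fib}(\Xi\colon L\to K^{tC_2}).$$
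The functors $\mathbb{GW}$ and $\mathcal F$ are Karoubi-localising. For quadratic structures, this applies to every duality-preserving sequence that is exact up to idempotent completion. The functor $\mathcal F$ vanishes on categories with a Lagrangian subcategory. In particular $\mathcal F(\mathcal C^{[1]})\simeq\Sigma\mathcal F(\mathcal C)$.

**(H2)** (The weight theorem of [HS], with [IV].) The space $\Omega^\infty\mathbb{GW}(D^p(R,\lambda))$ is the group completion of the space of Poincaré objects whose underlying complex is a projective module in degree 0.

**(H3)** (Wall; see [III, Proposition 2.3.7].) If $R$ is complete along an ideal $I=\bar I$, then $L^q(R)\simeq L^q(R/I)$.

**(H4)** [BKSØ, Corollary 2.5] Let $R$ be admissible, with trivial involution and $1/2\in R$. Then $\Xi\colon L^q(R,\pm1)\to K(R)^{tC_2}$ is a 2-adic equivalence. It is an equivalence if no residue field is formally real. The frameworks of [BKSØ] and [II] are compared in [II, Appendix B].

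### Traces

Write $O(2)=\mathbb T\rtimes C_2$, and let $\mu_n\subset\mathbb T$ be the subgroup of order $n$.

**(T1)** Reversing the order of the factors identifies the cyclic bar constructions of a spectral category and of its opposite, with the circle reversed. This identification is involutive and monoidal, and it commutes with the diagonals that define the Frobenius maps. So the functor $THH$ to cyclotomic spectra is $C_2$-equivariant, for the actions by $\mathrm{op}$ and by inversion of $\mathbb T$.

For a category with duality, $THH$ is therefore a *cyclotomic spectrum with reflection*: an $O(2)$-spectrum $X$ with $O(2)$-equivariant Frobenius maps $X\to X^{t\mu_p}$. For a strict duality it is computed by the dihedral bar construction. This is the Borel part of the real cyclotomic structure; see [Kro, §5.2], [DMPR, §3], [DMP], [QS].

**(T2)** The cyclotomic trace is $C_2$-equivariant. Indeed, $THH$ factors uniquely, hence equivariantly, through additive motives [BGT]. The trace is the induced map
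$$K(\mathcal C)=\operatorname{map}_{\rm Mot}(1,\mathcal C)\to\operatorname{map}_{\rm CycSp}(\mathbb S,THH(\mathcal C)).$$
By the universal property of $K$, the action on the left is the usual one, since both extend the action on the space of objects.

The tensor product of motives gives equivariant pairings compatible with the trace. Thus, for a commutative ring $k$ with trivial involution, $J(k)$ is an equivariant $K(k)$-module. Tensoring with a symmetric form acts on it as multiplication by the class of that form in $\pi_0K(k)^{hC_2}$.

**(T3)** The spectrum $J(R)$ is $(-2)$-connective. The map $J(R)\to J(R/I)$ is an equivalence if $I$ is nilpotent [DGM], or if $(R,I)$ is a commutative henselian pair [CMM, Theorem A]. The functors $TC/2$ and $J/2$ commute with filtered colimits of rings [CMM].

**(T4)** If $X$ is bounded below, then $X^{tC_2}$ is 2-complete and depends only on $X^\wedge_2$ [NS, I.2.9]. Since $BC_2$ has finite skeleta, $(-)^{tC_2}$ commutes with limits of uniformly bounded below towers. For the same reason it commutes with filtered colimits of uniformly bounded above spectra.

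## 3. Enlarged forms are hermitian forms

For a sesquilinear form $\phi$ on a finitely generated projective right $A$-module $E$, put $(T\phi)(x,y)=\varepsilon\overline{\phi(y,x)}$.

The objects of Karoubi's groupoid ${}_\varepsilon\mathcal Q^{\rm el}(A)$ are pairs $(E,\phi_0)$ such that $\phi=(1+T)\phi_0$ is nondegenerate. A morphism $(E,\phi_0)\to(E',\psi_0)$ is a pair $(f,\gamma)$, where $f$ is an isomorphism and $\gamma$ is a sesquilinear form with
$$f^*\psi_0=\phi_0+(1-T)\gamma.\tag{2}$$
Composition is $(f,\gamma)(g,\zeta)=(fg,\zeta+g^*\gamma)$. The spectrum ${}_\varepsilon KQ^{\rm el}(A)$ is the group completion of this groupoid, delooped using suspension rings.

**Proposition 3.1.** *The assignment $(E,\phi_0)\mapsto(E\otimes_A\tilde A,\ \phi+e\phi_0)$ extends to a symmetric monoidal equivalence from ${}_\varepsilon\mathcal Q^{\rm el}(A)$ to the groupoid of nondegenerate $\tilde\varepsilon$-hermitian forms over $\tilde A$.*

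Karoubi [K, 1.8] gives a description by dual numbers when $1=c+\bar c$ for a central $c$. The factor $1+e$ removes that hypothesis.

*Proof.* Every finitely generated projective $\tilde A$-module is extended from $A$. The involution on sesquilinear forms attached to $\tilde\varepsilon$ is
$$\tilde T(\alpha+e\beta)=(1+e)(T\alpha-eT\beta)=T\alpha+e(T\alpha-T\beta).\tag{3}$$
So $\alpha+e\beta$ is hermitian exactly when $\alpha=(1+T)\beta$. It is nondegenerate exactly when $\alpha$ is. This gives essential surjectivity.

An isomorphism of extended modules is uniquely of the form $f(1+eu)$ with $u\in\operatorname{End}(E)$. The rule $\gamma(x,y)=\phi(ux,y)$ is a bijection between such $u$ and sesquilinear forms $\gamma$. It gives $(T\gamma)(x,y)=\phi(x,uy)$.

Put $\psi=(1+T)\psi_0$. Both (2) and the isometry condition imply $f^*\psi=\phi$. Given this equality, the pullback of $\psi+e\psi_0$ along $f(1+eu)$ is
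$$\phi+e\,(f^*\psi_0-\gamma+T\gamma).$$
Hence $f(1+eu)$ is an isometry exactly when (2) holds.

Finally, $f(1+eu)\,g(1+ev)=fg\,(1+e(v+g^{-1}ug))$, which is Karoubi's composition law. Orthogonal sums are preserved. ∎

*Proof of Theorem A.* Put $\mathcal C=D^p(\tilde A,\tilde\varepsilon)$. Let $\Gamma$ be the group of sesquilinear forms on $E$. By (3), the group of sesquilinear forms on $E\otimes_A\tilde A$ is $\Gamma\oplus\tilde T\Gamma$, an induced $C_2$-module. Its homotopy orbits are therefore discrete, and the norm identifies them with the hermitian forms.

By (H2) and Proposition 3.1, $\Omega^\infty\mathbb{GW}(\mathcal C)$ is Karoubi's space. The cone and suspension constructions $C$ and $S$ commute with $A\mapsto\tilde A$. The sequence $D^p(\tilde A)\to D^p(C\tilde A)\to D^p(S\tilde A)$ is a duality-preserving Karoubi sequence with flasque middle term. So the deloopings also agree, and ${}_\varepsilon KQ^{\rm el}(A)\simeq\mathbb{GW}(\mathcal C)$.

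By (H3), $L^q(\tilde A,\tilde\varepsilon)\simeq L^q(A,\varepsilon)$. By (H1), the cofibre of $L^q\to\mathbb L^q$ is $(\tau_{<0}\mathbb K)^{tC_2}$, which is nil-invariant. So $\mathbb L(\mathcal C)\simeq\mathbb L^q(A,\varepsilon)$, and part 1 follows from (H1).

For part 2, (H1) gives ${}_\varepsilon V\simeq\Omega\mathbb{GW}(\mathcal C^{[1]})$ and ${}_{-\varepsilon}U\simeq\mathbb{GW}((\mathcal C^{[2]})^{[-1]})=\mathbb{GW}(\mathcal C^{[1]})$.

For part 3, the tower (1) consists of every second term of the tower $\Omega^n\mathbb{GW}(\mathcal C^{[n]})$ of boundary maps. There are compatible towers for $\mathcal F$ and for $\mathbb K^{hC_2}$. The tower for $\mathcal F$ is constant.

The functor $\operatorname{Met}(\mathcal C)\to\mathcal C$ has an exact section. So the transition maps in the tower $\Omega^n\mathbb K(\mathcal C^{[n]})$ are null once the action is forgotten. Its limit is zero, and so is the limit of its homotopy fixed points. The limit of (1) is therefore $\mathcal F(\mathcal C)=F(A)$. ∎

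By (H1), changing the sign $\varepsilon$ replaces $F(A)$ by $\Sigma^2F(A)$.

**Example 3.2.** Let $A=\mathbb F_q\times\mathbb F_q$ with the exchange involution. Then ${}_{\pm1} KQ^{\rm el}(A)=K(\mathbb F_q[e]/(e^2))$. Form $U$ and $V$ using $K(A)$, as in [K, 5.1]. Since $K_2(A)=0$, we get
$$\pi_1V=1+e\mathbb F_q,\qquad \pi_2U=\operatorname{coker}\big(K_3(A)\to K_3(\mathbb F_q[e]/(e^2))\big).$$
The order of $K_3(A)$ is prime to $q$, while the summand $K_3(\mathbb F_q[e]/(e^2),(e))$ has order $q^2$ [HM]. So $|\pi_1V|=q<q^2\le|\pi_2U|$, and $V\not\simeq\Omega U$.

## 4. Proof of Theorem B

Call a bounded below $O(2)$-spectrum $X$ *negligible* if
$$(X_{h\mu_{2^n}})^{tC_2}=0\quad\text{for all }n\ge0.$$
Here $C_2$ acts through $\mu_{2^n}\rtimes C_2\subset O(2)$.

Negligible spectra are closed under shifts and extensions. By (T4), a bounded below $X$ is negligible if $X/2$ is. It is also negligible if it maps to a tower of negligible spectra with fibres whose connectivity tends to infinity. The Postnikov arguments below follow the proof of the Tate orbit lemma in [NS].

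**Lemma 4.1.** *If a cyclotomic spectrum with reflection $X$ is negligible, then $TC(X)^{tC_2}=0$.*

*Proof.* Let $\varphi\colon X\to X^{t\mu_2}$ be the Frobenius. Let $TR$ be the fibre of
$$\prod_{n\ge0}X^{h\mu_{2^n}}\to\prod_{n\ge0}(X^{t\mu_2})^{h\mu_{2^n}},\qquad(x_n)\mapsto(\varphi x_n-\operatorname{can}x_{n+1}).$$
The shift $\rho\colon(x_n)\mapsto(\operatorname{res}x_{n+1})$ acts on both products, and hence on $TR$. The fibre of $1-\rho$ on $TR$ is
$$\operatorname{fib}\big(\varphi-\operatorname{can}\colon X^{h\mu_{2^\infty}}\to(X^{t\mu_2})^{h\mu_{2^\infty}}\big).$$
Its 2-completion is $TC(X)$ [NS, §II.4]. All these maps are $C_2$-equivariant.

Define $TR_m$ in the same way, using $n\le m$ in the source and $n<m$ in the target. Then $TR=\lim TR_m$ and $TR_0=X$. By [NS, II.4.1], the fibre of $TR_m\to TR_{m-1}$ is
$$\operatorname{fib}\big(\operatorname{can}\colon X^{h\mu_{2^m}}\to(X^{t\mu_2})^{h\mu_{2^{m-1}}}\big)\simeq X_{h\mu_{2^m}}.$$
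This equivalence is given by the norm, so it is equivariant.

Thus the $TR_m$ are uniformly bounded below and have vanishing Tate construction. By (T4), the Tate constructions of $TR$ and $TC(X)$ vanish too. ∎

Let $w_1,w_2\in H^*(BO(2);\mathbb F_2)$ be the Stiefel–Whitney classes. Let $w$ generate $H^1(BC_2;\mathbb F_2)$.

**Lemma 4.2.** *Let $Z$ be an $O(2)$-space such that $w_1$ is nilpotent in $H^*(Z_{hO(2)};\mathbb F_2)$. Then $Y\otimes Z_+$ is negligible for every bounded below $O(2)$-spectrum $Y$.*

*Proof.* We may replace $Y$ by $Y/2$, and then by one of its homotopy groups. This is a $C_2$-module killed by 4. It has a finite filtration whose quotients are $\mathbb F_2$-vector spaces with trivial action. So assume that $Y$ is such a vector space.

Let $\mu=\mu_{2^n}$ and let $p\colon Z_{h(\mu\rtimes C_2)}\to BC_2$ be the projection. As a local system of $\mathbb F_2$-module spectra on $BC_2$, the spectrum $(Y\otimes Z_+)_{h\mu}$ is the left Kan extension $p_!Y$.

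The class $p^*w$ is the pullback of $w_1$, so $p^*w^N=0$ for some $N$. By the projection formula, $w^N$ acts by zero on $p_!Y$. But $w$ is a unit in $\mathbb F_2^{tC_2}$. Hence $(p_!Y)^{tC_2}=0$. ∎

**Lemma 4.3.** *If $w^2=0$ in $H^2(Z_{hC_2};\mathbb F_2)$, then $w_1^3=0$ in $H^3(Z_{hO(2)};\mathbb F_2)$.*

*Proof.* The map $Z_{hC_2}\to Z_{hO(2)}$ is a circle bundle with mod 2 Euler class $w_2$, and $w_1$ pulls back to $w$. By the Gysin sequence, $w_1^2=c\,w_2$ for some $c\in H^0$. Applying $Sq^1$ gives $0=c\,w_1w_2=w_1^3$. ∎

**Proposition 4.4.** *For every ring with involution $A$, the spectrum $THH(\tilde A)$ is negligible.*

*Proof.* We first choose a strict model for the duality. Let $\mathcal P(R,\lambda)$ be the linear category with objects $0,1$, with every morphism group equal to $R$, and with multiplication as composition. It has a strict duality that exchanges the objects and sends $r\colon i\to j$ to $r^*=\lambda^{j-i}\bar r$. As a category with duality it is equivalent to the free modules of rank one. By Morita invariance it computes $THH(D^p(R,\lambda))$.

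The diagonal objects give an equivalence of categories with duality
$$\mathcal P(\tilde A,\tilde\varepsilon)\simeq\mathcal P(A,\varepsilon)\otimes_{\mathbb Z}\mathcal P(\tilde{\mathbb Z},1+e).$$
Modulo 2, the element $g=1+e$ satisfies $g^2=1$ and $\bar g=g$. Therefore
$$\mathcal P(\tilde{\mathbb Z},1+e)\otimes\mathbb F_2=\mathbb F_2[\mathcal G],$$
where $\mathcal G$ is the groupoid with objects $0,1$ and all morphism sets $\{1,g\}$. The duality preserves $\mathcal G$. Let $Z$ be the realisation of the dihedral bar construction of $\mathcal G$.

The Künneth and base change equivalences for $THH$ come from its monoidal structure, so they are $O(2)$-equivariant. Since $\tilde{\mathbb Z}$ is flat over $\mathbb Z$, they give
$$THH(\tilde A)\simeq THH(A)\otimes_{THH(\mathbb Z)}THH(\tilde{\mathbb Z}),$$
$$THH(\tilde{\mathbb Z})\otimes_{THH(\mathbb Z)}THH(\mathbb F_2)\simeq THH(\mathbb F_2)\otimes Z_+.$$
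Base change along $THH(\mathbb F_2)\to\mathbb F_2$ now yields
$$THH(\tilde A)\otimes_{THH(\mathbb Z)}\mathbb F_2\simeq\big(THH(A)\otimes_{THH(\mathbb Z)}\mathbb F_2\big)\otimes Z_+.\tag{4}$$

Forgetting the last arrow of a cycle gives a $C_2$-map $Z\to B\mathcal G$. The group $\pi_1((B\mathcal G)_{hC_2})$ has order 4, and we claim it is cyclic. The edge $x\colon0\to1$ labelled by the ring element $1$ defines an element of this group. The reflection sends this edge to the edge $x^*=g$, traversed backwards. So the square of the element is the loop $g^{-1}\neq1$, which proves the claim.

Thus $w$ lifts to a $\mathbb Z/4$-class on $(B\mathcal G)_{hC_2}$. Hence $w^2=Sq^1w$ vanishes there, and so also on $Z_{hC_2}$. By Lemmas 4.3 and 4.2, the spectrum (4) is negligible.

The homotopy groups of $THH(\mathbb Z)/2$ are finite 2-groups. So each $\tau_{\le m}(THH(\mathbb Z)/2)$ is a finite extension of shifts of $\mathbb F_2$, as an $O(2)$-equivariant $THH(\mathbb Z)$-module. Therefore each
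$$THH(\tilde A)\otimes_{THH(\mathbb Z)}\tau_{\le m}(THH(\mathbb Z)/2)$$
is negligible. The map to it from $THH(\tilde A)/2$ has $(m+1)$-connective fibre. So $THH(\tilde A)/2$ is negligible, and hence so is $THH(\tilde A)$. ∎

*Proof of Theorem B.* Proposition 4.4 and Lemma 4.1 give $TC(\tilde A)^{tC_2}=0$. Define $\Theta$ as the composite
$$L^q(A,\varepsilon)\xleftarrow{\simeq}L^q(\tilde A,\tilde\varepsilon)\xrightarrow{\Xi}K(\tilde A)^{tC_2}\xleftarrow{\simeq}J(\tilde A)^{tC_2}\xrightarrow{\simeq}J(A)^{tC_2}.$$
The three equivalences come from (H3), the vanishing just proved, and (T3). By (H1), the fibre of $\Theta$ is $F(A)$. ∎

We record three consequences.

* By (H3) and (T3), $F(A)\simeq F(A/I)$ for every nilpotent ideal $I=\bar I$.
* By naturality along $\tilde A\to A$, the map $\Theta$ lifts $\Xi\colon L^q(A,\varepsilon)\to K(A)^{tC_2}$.
* If $1/2\in A$, then $TC(A)=0$ and $\Theta$ is $\Xi$.

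## 5. Fields of characteristic 2

**Proposition 5.1.** *If $k$ is a field of characteristic 2 with trivial involution and $[k:k^2]=2^d<\infty$, then $F(k)=0$.*

Put
$$H^{n+1}(k)=H^1_{\rm et}(k,\Omega^n_{\log})=\operatorname{coker}(C^{-1}-1\colon\Omega^n_k\to\Omega^n_k/d\Omega_k^{n-1}).$$
This group vanishes for $n>d$. It is generated by the classes
$$\{a_1,\dots,a_n\}[b]=b\,d\log a_1\wedge\dots\wedge d\log a_n.$$
We use two known results.

**(F1)** (Geisser–Levine [GL], Geisser–Hesselholt [GH]; see also [CMM, §4].) The étale descent spectral sequence for $TC/2^r$ gives
$$\pi_{n-2}(J(k)/2^r)\cong H^1_{\rm et}(k,K_n^M/2^r).$$
Here the trace identifies the sheaf $K_n^M/2^r$ with the $n$-th étale homotopy sheaf of $TC/2^r$. By naturality of the spectral sequence, the isomorphism respects the involution and multiplication by $K_*(k)$. For $r=1$ the right side is $H^{n+1}(k)$.

**(F2)** (Kato [Ka], Milnor [Mi].) Let $W_q=L^q_0(k)$, and let $I$ be the fundamental ideal of the symmetric Witt ring. Put $[1,b]=x^2+xy+by^2$. Then $I^{d+1}=0$, and
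$$\{a_1,\dots,a_n\}[b]\mapsto\textstyle\prod_i(\langle a_i\rangle-1)\cdot[1,b]$$
defines an isomorphism $H^{n+1}(k)\cong I^nW_q/I^{n+1}W_q$.

*Proof of Proposition 5.1.*

**Step 1: the target of $\Theta$.** Write $J=J(k)$ and $P_n=\pi_{n-2}J$. Since $J$ is $(-2)$-connective, $P_0/2^r=H^1(k,\mathbb Z/2^r)$.

By (F1), $\pi_*(J/2)$ is generated over $K_*(k)$ by the image of $P_0$. So $\pi_*J\to\pi_*(J/2)$ is surjective. Hence $P_n$ has no 2-torsion and $P_n/2=H^{n+1}(k)$. As $J$ is 2-complete, it follows that $P_n=\lim_rP_n/2^r$. In particular $P_n=0$ for $n>d$.

The involution is trivial on the sheaf $K_0^M/2^r$, hence on $P_0$. It acts by inversion on $K_1(k)=k^\times$. The products $\{a_1,\dots,a_n\}x$ with $x\in P_0$ generate a dense subgroup of $P_n$. So the involution on $P_n$ is $(-1)^n$.

Therefore $\hat H^s(C_2;P_n)$ is $P_n/2$ for $s\equiv n\pmod 2$, and zero otherwise. The Tate spectral sequence has finitely many rows and is concentrated in even total degrees. Thus $\pi_{\rm odd}J^{tC_2}=0$. Moreover, the groups
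$$\mathrm{Fil}^n=\pi_0(\tau_{\ge n-2}J)^{tC_2}$$
form a finite filtration of $\pi_0J^{tC_2}$, with $\mathrm{Fil}^n/\mathrm{Fil}^{n+1}=H^{n+1}(k)$.

**Step 2: products.** For $a\in k^\times$, tensoring with $\langle a\rangle$ gives compatible Poincaré autoequivalences over $\tilde k$ and $k$. So $\Theta$ commutes with $\langle a\rangle$.

The class $\langle a\rangle-1$ has rank zero, so it lifts to $\pi_0(\tau_{\ge1}K(k))^{hC_2}$. Its image in $H^1(C_2;K_1(k))=k^\times/k^{\times2}$ is $a$. Indeed, the rank one component of $\Omega^\infty\tau_{\le1}K(k)$ is the groupoid of lines, whose homotopy fixed points are the symmetric forms of rank one.

Cup product with the generator of $H^1(C_2;\mathbb Z^{\rm sign})$ is the periodicity isomorphism of Tate cohomology. So, by (T2), $\langle a\rangle-1$ maps $\mathrm{Fil}^n$ into $\mathrm{Fil}^{n+1}$ and induces multiplication by $\{a\}$ on the quotients.

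Hence $\Theta(I^nW_q)\subset\mathrm{Fil}^n$. The induced maps $\theta_n\colon I^nW_q/I^{n+1}W_q\to H^{n+1}(k)$ satisfy
$$\theta_n\big(\textstyle\prod_i(\langle a_i\rangle-1)\cdot q\big)=\{a_1,\dots,a_n\}\,\theta_0(q).\tag{5}$$

**Step 3: $\theta_0([1,b])=[b]$.** If $[b]=0$, the form is hyperbolic. Otherwise it becomes hyperbolic over the quadratic extension defined by $[b]$. By naturality, $\theta_0([1,b])$ is then $0$ or $[b]$.

To exclude $0$, we may pass to the perfect closure, where $[b]$ remains nonzero. For perfect $k$ we have $\mathrm{Fil}^1=0$. So it suffices to show that $\Theta([1,b])\ne0$.

Let $\mathcal O$ be the ring of Witt vectors of $k$, and let $E=\mathcal O[1/2]$. Lift $[1,b]$ to a nondegenerate form $q=[1,\hat b]$ over $\mathcal O$. Its reduction is anisotropic, so $q_E$ is anisotropic. Thus $q_E\neq0$ in $L^q_0(E)$.

We have $\mathrm{cd}_2(E)\le2$ [Se, II.4.3], and $E\supset\mathbb Q_2$ is not formally real. So $\Xi(q_E)\ne0$ by (H4). Since $\Theta$ lifts $\Xi$, it follows that $\Theta_{\mathcal O}(q)\ne0$. By (T3), $J(\mathcal O)\simeq J(k)$. Hence $\Theta_k([1,b])\ne0$.

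**Step 4: conclusion.** By (5) and Step 3, $\theta_n$ is inverse to Kato's isomorphism. Both filtrations are finite, so $\pi_0\Theta$ is an isomorphism.

The odd quadratic L-groups of a field vanish, as do the odd homotopy groups of $J^{tC_2}$. Hence $\pi_0F(k)=\pi_{-1}F(k)=0$. Finally, $F(k)$ is 2-periodic because $1=-1$ in $k$. ∎

## 6. Proof of Theorem C

### Commutative rings

We use rigidity and Nisnevich descent, as in [BKSØ]. Theorem B makes rigidity available in residue characteristic 2.

**Lemma 6.1.** *Let $R$ be noetherian. Let $A$ be a commutative, module-finite $R$-algebra with an $R$-linear involution.*

*(a) If $(R,I)$ is a henselian pair, then $F(A)\simeq F(A/IA)$.*

*(b) Let $R\to R'$ be flat, with $R/f\cong R'/f$ for some $f\in R$. Put $A'=A\otimes_RR'$. Then*
$$F(A)\simeq F(A[1/f])\times_{F(A'[1/f])}F(A').$$

*Proof.* (a) The pair $(A,IA)$ is henselian. By Theorem B and (T3), it suffices to treat $L^q$. We use a standard approximation argument; compare [CMM].

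The functor $G(S)=L^q_n(A\otimes_RS)$ on $R$-algebras commutes with filtered colimits. Descending $A$ and its involution, we may assume that $(R,I)$ is the henselisation of a pair of finite type over $\mathbb Z$.

By Popescu's theorem, the $I$-adic completion $\hat R$ is then a filtered colimit of smooth $R$-algebras $S_j$. By Elkik's theorem, each map $S_j\to R/I$ lifts to an $R$-algebra map $S_j\to R$. Consider
$$G(R)\to\operatorname{colim}G(S_j)=G(\hat R)\cong G(R/I),$$
where the last isomorphism is (H3). The composite is injective because each $R\to S_j$ has a retraction. It is surjective because each $S_j\to R/I$ factors through $R$.

(b) Base change identifies the categories of perfect complexes over $\tilde A$ and over $\tilde A'$ that are supported on $f=0$ [TT, 2.6.3]. Now apply (H1) to the two localisation sequences. ∎

Write $X\sim0$ to mean $X/2=0$. For the integral assertion of Theorem C, read it as $X=0$. In that case all admissible rings used below are algebras over the original $R$, so none has a formally real residue field.

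**Step 1: $F(B)=0$ for an admissible $\mathbb F_2$-algebra $B$ with trivial involution.**

By Lemma 6.1(b) and [AHW, 2.3.2], $F$ is a Nisnevich sheaf on étale $B$-algebras. Since $B$ is noetherian of finite dimension, Nisnevich sheaves of spectra are hypercomplete [CM, §3]. So their vanishing, and upper bounds on their homotopy groups, can be checked on stalks.

Let $S$ be the henselisation of an étale $B$-algebra at a prime, with residue field $k$. Then $[k:k^2]\le2^d$. By Lemma 6.1(a) and Proposition 5.1, $F(S)=0$. We must still show that the corresponding stalk of $F/2$ is $F(S)/2$.

The functor $\mathbb J=\operatorname{fib}(\mathbb K/2\to TC/2)$ is a Nisnevich sheaf and commutes with filtered colimits. The cofibre of $J/2\to\mathbb J$ is $(\tau_{<0}\mathbb K)/2$, which lies in degrees $\le0$. By (T3) and (F1), $J(S)/2\simeq J(k)/2$ lies in degrees $\le d-2$. So all stalks of $\mathbb J$ lie in degrees $\le d$.

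It follows that $\mathbb J(B')$, and hence $J(B')/2$, lies in degrees $\le d$ for every étale $B$-algebra $B'$. By (T3) and (T4), $(J/2)^{tC_2}$ therefore commutes with the filtered colimit defining $S$. So does $L^q$. By Theorem B, the stalk of $F/2$ is $F(S)/2=0$. Hence $F(B)/2=0$.

The groups $L^q_*(B)$ are killed by 2, and $J(B)^{tC_2}$ is 2-complete. So $F(B)$ is 2-complete, and $F(B)=0$.

**Step 2: $F(A)\sim0$ for admissible $A$ with trivial involution.**

Let $A^h$ be the henselisation of $A$ along $(2)$. By Lemma 6.1(a) and Step 1, $F(A^h)\simeq F(A/2)=0$. The rings $A[1/2]$ and $A^h[1/2]$ are admissible, so $F\sim0$ on both by (H4). Now apply Lemma 6.1(b) with $f=2$.

**Step 3: $F(A)\sim0$ if $A$ is quadratic étale over an admissible ring $R$ and the involution is conjugation.**

We use the standard exceptional collection on a quadric surface; compare Xie's work on quadrics [X]. Let $Q$ be the Weil restriction of $\mathbb P^1_A$ to $R$. It has a double cover $p\colon\mathbb P^1_A\times_A\mathbb P^1_A\to Q$. Put
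$$\mathcal S=p_*\mathcal O(1,0),\qquad\mathcal L=\det\mathcal S.$$
Then $p^*\mathcal S=\mathcal O(1,0)\oplus\mathcal O(0,1)$ and $p^*\mathcal L=\mathcal O(1,1)$. Base change to $A$ shows that $\mathcal O,\mathcal S,\mathcal L$ generate $D^p(Q)$, that $\operatorname{REnd}(\mathcal S)=A$, and that
$$\operatorname{RHom}(\mathcal L,\mathcal S)=\operatorname{RHom}(\mathcal S,\mathcal O)=\operatorname{RHom}(\mathcal L,\mathcal O)=0.\tag{6}$$

Give $D^p(Q)$ the duality $\mathcal Hom(-,\mathcal L)$ with sign $-\varepsilon$. Tensor it over $\mathbb Z$ with $(\tilde{\mathbb Z},1+e)$, and let $\mathcal C$ be the resulting category with its quadratic structure.

Choose a finite affine cover of $Q$ that trivialises $\mathcal L$. Its members and their intersections are spectra of admissible rings. Mayer–Vietoris, which follows from (H1), and Step 2 give $\mathcal F(\mathcal C)\sim0$.

The pairing $\mathcal S\otimes\mathcal S\to\mathcal L$ is perfect and skew, and it satisfies $as\wedge t=s\wedge\bar at$ for $a\in A$. So $\mathcal S$ generates a Poincaré subcategory of $\mathcal C$ equivalent to $D^p(\tilde A,\tilde\varepsilon)$.

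By (6), the Verdier quotient has a semiorthogonal decomposition into the subcategories generated by $\mathcal O$ and by $\mathcal L$. The duality exchanges them, so the second is a Lagrangian. By (H1), $F(A)\simeq\mathcal F(\mathcal C)\sim0$.

**Step 4: the general case of Theorem C(1).**

Choose finitely many generators of $A$ as an $R$-algebra. We induct on the number of generators not fixed by the involution. If there are none, apply Step 2.

Otherwise replace $R$ by the full ring of invariants, which is finite over $R$ and hence admissible. Take a generator $a\ne\bar a$ and put $f=(a-\bar a)^2\in R$. Let $R^h$ be the henselisation along $(f)$, and put $A^h=A\otimes_RR^h$. By Lemma 6.1(a), nil-invariance and induction,
$$F(A^h)\simeq F(A/f)\simeq F(A/(a-\bar a))\sim0.$$

Every $x\in A[1/f]$ is uniquely $u+va$ with $u,v$ invariant, namely with $v=(x-\bar x)/(a-\bar a)$. So $A[1/f]$ is quadratic over $R[1/f]$ with invertible discriminant $f$, hence étale. The same holds for $A^h[1/f]$ over $R^h[1/f]$. Step 3 applies to both, and Lemma 6.1(b) gives $F(A)\sim0$.

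By Theorems A and B, this proves case 1. A finitely generated commutative ring with involution satisfies the hypothesis, by Noether's finiteness theorem for invariants. ∎

### Group rings

We may take $\varepsilon=1$. For $R=\mathbb Z$ and $R=\tilde{\mathbb Z}$, the group $\pi$ acts on the Poincaré functor $D^p(R)\to D^p(R\pi)$. For every spectrum-valued functor $E$ this gives an assembly map $B\pi_+\otimes E(R)\to E(R\pi)$, natural in $E$ and $R$. Hence $\Theta$ commutes with assembly.

By case 1, $\Theta_{\mathbb Z}$ is a 2-adic equivalence. Assembly is an equivalence for $L^q$ and $K$ by hypothesis. Since $B\pi$ is finite, $B\pi_+\otimes-$ commutes with $TC$ and with $(-)^{tC_2}$. It therefore suffices to prove that $TC(X)^{tC_2}=0$, where $X$ is the cofibre of the assembly map for $THH$.

We have $THH(\mathbb Z\pi)\simeq THH(\mathbb Z)\otimes(B^{\rm cy}\pi)_+$. The components of $B^{\rm cy}\pi$ are indexed by conjugacy classes, and assembly is an equivalence onto the summand of the identity. So, as an $O(2)$-spectrum, $X\simeq THH(\mathbb Z)\otimes Z_+$, where $Z$ is the union of the other components.

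The reflection sends the component of $g$ to that of $g^{-1}$. By hypothesis it therefore acts freely on $\pi_0Z$. This gives an equivariant map $Z\to O(2)/\mathbb T$, so $w_1=0$ on $Z_{hO(2)}$. Lemmas 4.2 and 4.1 give $TC(X)^{tC_2}=0$, which proves case 2.

Finally, let $\pi$ be torsion-free hyperbolic. The Rips complex gives a finite $B\pi$. Normalisers of nontrivial cyclic subgroups are cyclic, so no $g\ne1$ is conjugate to its inverse. Assembly is an equivalence for $\mathbb K$ and $\mathbb L^q$ by [BLR] and [BL]. In particular the negative K-groups of $\mathbb Z\pi$ vanish, so assembly is also an equivalence for $K$ and $L^q$. ∎

## 7. Failure for the classical theories

**Proposition 7.1.** *Let $B=\mathbb F_2[x]/(x^2)$, with trivial involution and the ordinary duality. Then $\pi_n(K(B)^{hC_2}/2)$ is uncountable for every $n$.*

For $n\ge1$, the mod 2 hermitian K-groups of quadratic, even or symmetric forms over $B$ are countable, because they come from group completions of countable groupoids. So their comparison maps to $\pi_n(K(B)^{hC_2}/2)$ are never surjective. In contrast, Theorem C applies to $B$, even before completion.

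*Proof.* Write $B=\mathbb F_2[G]$ with $|G|=2$. The higher K-groups of $\mathbb F_2$ have odd order. So the reduced summand of the source of assembly is
$$M=K(\mathbb F_2)\otimes\Sigma^\infty BG\simeq\mathbb Z\otimes\Sigma^\infty BG\simeq\textstyle\prod_{i\ge1}\Sigma^{2i-1}\mathbb F_2,$$
with trivial action. Assembly, the trace, and the projection $B^{\rm cy}G\to BG$ give equivariant maps
$$M\to K(B)\to THH(\mathbb F_2)\otimes(B^{\rm cy}G)_+\to\mathbb F_2\otimes BG_+.$$
The action on the last $BG$ is trivial as a Borel action. Indeed, it has a fixed point, and the space of pointed self-equivalences of $BG$ is contractible.

On homotopy groups the composite is the reduction $\tilde H_*(G;\mathbb Z)\to H_*(G;\mathbb F_2)$, which is bijective in odd degrees. Projecting to the odd summands shows that $M$ is an equivariant retract of $K(B)$. Finally,
$$\pi_nM^{hC_2}=\textstyle\prod_{i\geq1}H^{2i-1-n}(C_2;\mathbb F_2)$$
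is an uncountable $\mathbb F_2$-vector space, and it injects into $\pi_n(M^{hC_2}/2)$. ∎
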